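\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ds}{d_{s,\delta}}
\newcommand{\dd}{d_{\delta}}

\begin{document}

\title{Sharp H\"older regularity of spectral metrics beyond Sturmian subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37B10, 68R15, 52C23, 11J70, 46L87}

\begin{abstract}
Let $\alpha>1$ and $t>1-1/\alpha$. We prove that a minimal aperiodic subshift of linear complexity is $\alpha$-finite if and only if its spectral metric with weights $n^{-t}$ has a finite and non-zero asymptotic H\"older constant at the exponent $1-(\alpha-1)/(\alpha t)$. This was known for Sturmian subshifts and $t<1$. No superlinear bound on the complexity suffices. For Sturmian subshifts, and for the privileged-word metric of every minimal aperiodic subshift, we compute the constant exactly, for all regularly varying weights. We also show that all Brun and Jacobi--Perron subshifts have linear complexity, and we classify them, together with the Arnoux--Rauzy subshifts, by the growth of their partial quotients.
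\end{abstract}

\maketitle

\section{Introduction and outline}

\subsection{Introduction}

Kellendonk and Savinien \cite{KS} attached to a subshift and a sequence of weights $\delta$ a family of spectral triples, building on work of Pearson and Bellissard \cite{PB}. The infimum of the resulting Connes distances is an ultrametric $\dd$, and their supremum is the spectral metric $\ds$. When there is exactly one right special word of each length, they proved that the two metrics are Lipschitz equivalent precisely if the subshift is power free. Kellendonk, Lenz and Savinien \cite{KLS} obtained the same criterion for all minimal aperiodic subshifts, but for a different pair of metrics, in which privileged words replace right special words.

Gr\"oger, Kesseb\"ohmer, Mosbach, Samuel and Steffens \cite{GKMSS} studied what happens when powers are unbounded. Their main theorem \cite[Theorem 3.1]{GKMSS} concerns a Sturmian subshift of slope $\theta$, a number $\alpha>1$ and the weights $\delta_n=n^{-t}$ with $1-1/\alpha<t<1$. It says that a pointwise H\"older constant $\psi(r)$ of $\ds$ with respect to $\dd$, at the exponent $r=1-(\alpha-1)/(\alpha t)$, is finite (respectively, positive) exactly when the Diophantine quantity $A_\alpha(\theta)$ is. They also show that $0<A_\alpha(\theta)<\infty$ is equivalent to a growth condition on powers, called $\alpha$-finiteness. For $t\geq1$ they obtain some of the implications. They conjecture that their results survive multiplication of the weights by a slowly varying function, and they ask for an extension to Arnoux--Rauzy, Brun and Jacobi--Perron subshifts. The sequel \cite{DKMSS} develops the combinatorial notions for general subshifts and for Grigorchuk subshifts. We know of no earlier H\"older classification outside the Sturmian case.

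We strengthen the theorem of \cite{GKMSS} as follows.
\begin{enumerate}[leftmargin=2.5em]
\item The classification holds for every minimal aperiodic subshift of linear complexity and every $t>1-1/\alpha$, and pointwise regularity implies uniform H\"older continuity. For the metrics of \cite{KLS} no hypothesis on the complexity is needed (Theorem~\ref{thm:main} and Corollary~\ref{cor:class}).
\item The H\"older constant is determined up to a factor $K$, the asymptotic number of right special words per length. For Sturmian subshifts this gives the identity $\psi(r)=c_{\alpha,t}A_\alpha(\theta)^{1/\alpha}$ with an explicit $c_{\alpha,t}$. The classification by $A_\alpha(\theta)$ survives a slowly varying factor if and only if that factor is bounded away from $0$ and $\infty$. The conjecture is therefore false in general, and we give the criterion which replaces it (Theorem~\ref{thm:sturm}).
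\item Arnoux--Rauzy, Brun and Jacobi--Perron subshifts on any number of letters are classified by the analogue of $A_\alpha(\theta)$ (Theorem~\ref{thm:sadic}).
\item The hypothesis of linear complexity is optimal (Theorem~\ref{thm:optimal}).
\end{enumerate}

The third item requires linear bounds for the complexity of Brun and Jacobi--Perron subshifts. Such bounds have been obtained for the Arnoux--Rauzy--Poincar\'e algorithm \cite{BL} and for the triangle map \cite{GO}, and Labb\'e and Leroy \cite{LaLe} studied the bispecial factors of three-letter Brun words with this aim. We have not found a proof in the literature for the two families needed here, so we give one. In particular, a Brun subshift on $d$ letters has at most $dn$ words of length $n$. The method is to write each word as a suffix followed by a prefix, both taken from small families. Decompositions of this kind were shown to characterise linear complexity by Cassaigne, Frid, Puzynina and Zamboni \cite{CFPZ}.

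Our lower bound for the H\"older constant refines earlier ideas. That a high power produces many right special or privileged prefixes is used in \cite{KS,KLS}, and testing the metric at a branching point in the interior of such a power is the method of \cite[Proposition 4.7]{GKMSS}. The upper bound in \cite{GKMSS} relies on an explicit list of right special prefixes of two Sturmian words. We replace this list by Proposition~\ref{prop:structure}. It says that, at a given scale, all but boundedly many branching points on two diverging words come from a single periodic stretch in one of them.

\subsection{Outline}

Section~\ref{sec:def} fixes notation for continued fractions, subshifts and spectral metrics, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} collects facts on periods and estimates for the branching points along an infinite word. The four theorems are proved in Section~\ref{sec:proofs}, in the order in which they are stated.

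\section{Notation and Definitions}\label{sec:def}

\subsection{Continued fractions}

For an irrational $\theta=[0;a_1,a_2,\dots]$ with convergents $p_k/q_k$ and for $\alpha>1$ we put, as in \cite{GKMSS},
\[
A_\alpha(\theta)\coloneqq\limsup_{k\to\infty}a_{k+1}q_k^{1-\alpha}=\limsup_{k\to\infty}\frac{q_{k+1}}{q_k^{\alpha}}
\quad\text{and}\quad
\Theta_\alpha\coloneqq\{\theta\colon 0<A_\alpha(\theta)<\infty\}.
\]
Multidimensional algorithms will enter only through their substitutions, see Definition~\ref{defn:sadic}.

\subsection{Subshifts and aperiodic order}

Let $\sigma$ be the left-shift on one-sided infinite words over a finite alphabet. Unless it is being constructed, $X$ denotes a minimal subshift without periodic points, and $\LL$ denotes its language. For $x=x_1x_2\cdots$ we write $x|_k=x_1\cdots x_k$ and $x_{(j,k]}=x_{j+1}\cdots x_k$. An integer $q\geq1$ is a \emph{period} of a finite word $z$ if $z_i=z_{i+q}$ whenever both letters exist.

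\begin{definition}
Let $\pi(n)$ be the least integer which is a period of some word of length $n$ in $\LL$. Let $Q(n)$ be the largest $k$ such that $z^k\in\LL$ for some $z$ of length $n$, and for $\alpha\geq1$ set
\[
Q_\alpha\coloneqq\limsup_{n\to\infty}Q(n)n^{1-\alpha}.
\]
Following \cite{GKMSS}, we call $X$ \emph{$\alpha$-finite} if $0<Q_\alpha<\infty$.
\end{definition}

Thus $1$-finite means power free. By \cite[Theorem 3.1]{DKMSS}, being $\alpha$-finite is equivalent to being $\alpha$-repulsive in the sense of \cite{GKMSS}.

A word $z$ is \emph{right special} if $za,zb\in\LL$ for two distinct letters $a,b$. Suffixes of right special words are right special. Let $p(n)$ be the number of words of length $n$ in $\LL$, and let $p_{\mathrm R}(n)$ be the number of right special ones. We say that $X$ has \emph{linear complexity} if $p(n)=O(n)$. By a theorem of Cassaigne \cite{Cas}, this holds if and only if $p(n+1)-p(n)$ is bounded, that is, if and only if $p_{\mathrm R}$ is bounded.

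A \emph{complete first return} to a non-empty word $z$ is a word which contains $z$ exactly twice, once as a prefix and once as a suffix. The complete first returns to the empty word are the letters. A word is \emph{privileged} if it arises from the empty word by taking complete first returns zero or more times \cite{KLS}. By minimality, each prefix of $x\in X$ has exactly one complete first return which is a prefix of $x$. Hence the privileged prefixes of $x$ form an infinite chain, each member being a complete first return to the previous one.

\begin{definition}\label{defn:sadic}
Let $d\geq2$. We consider three kinds of sequences $(\zeta_n)_{n\geq0}$ of substitutions on $\{0,\dots,d-1\}$. Each comes with letters $i_n$ and \emph{partial quotients} $a_n\geq1$.
\begin{enumerate}[leftmargin=2.5em]
\item \emph{Arnoux--Rauzy.} Here $i_{n+1}\neq i_n$, $\zeta_n(i_n)=i_n$, and $\zeta_n(j)=i_n^{a_n}j$ for $j\neq i_n$.
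\item \emph{Brun.} Here $i_{n+1}\neq i_n$, $\zeta_n(i_{n+1})=i_n^{a_n}i_{n+1}$, and $\zeta_n(j)=j$ for $j\neq i_{n+1}$.
\item \emph{Jacobi--Perron.} Here $i_n=0$, $\zeta_n(j)=j-1$ for $j\geq1$, and
\[
\zeta_n(0)=0^{a_{n,0}}1^{a_{n,1}}\cdots(d-2)^{a_{n,d-2}}(d-1),
\]
where $a_{n,j}\geq0$ and $a_{n,0}\geq1$. We set $a_n\coloneqq\max_{0\leq j\leq d-2}a_{n+j,j}$.
\end{enumerate}
Put $\tau_n\coloneqq\zeta_0\circ\dots\circ\zeta_{n-1}$, $V_n\coloneqq\tau_n(i_n)$ and $h_n\coloneqq|V_n|$. Each $V_n$ is a proper prefix of $V_{n+1}$. The orbit closure of $u\coloneqq\lim V_n$ is called an Arnoux--Rauzy, Brun or Jacobi--Perron subshift, respectively. For $\alpha\geq1$ we set
\[
A_\alpha(\zeta)\coloneqq\limsup_{n\to\infty}a_nh_n^{1-\alpha}.
\]
\end{definition}

These are the multiplicative forms of the usual substitutions, see \cite{AR,BST}, up to renaming the letters and reversing all words. Reversal preserves minimality, aperiodicity, $p$ and $Q$, so our results hold for both conventions. We do not need the further admissibility conditions that are usually imposed. The integer $h_n$ is a column sum of the $n$-th convergent matrix and plays the role of $q_n$.

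\subsection{Spectral metrics}

We treat two settings together. In case (R) the \emph{marked} words are the right special words, and in case (P) they are the privileged words in $\LL$. We set
\[
K\coloneqq\limsup_{n\to\infty}p_{\mathrm R}(n)\ \text{ in case (R)}
\qquad\text{and}\qquad
K\coloneqq1\ \text{ in case (P)}.
\]
So the hypothesis $K<\infty$ means linear complexity in case (R), and is always satisfied in case (P).

Let $\delta=(\delta_n)_{n\geq0}$ be a non-increasing null sequence of positive numbers. For $x\in X$ put
\[
B(x)\coloneqq\{k\geq0\colon x|_k\text{ is marked}\}
\quad\text{and}\quad
S(x,n)\coloneqq\sum_{k\in B(x),\,k\geq n}\delta_k.
\]

\begin{definition}
For distinct $v,w\in X$ let $n=|v\vee w|$ be the length of their longest common marked prefix. We define
\[
\dd(v,w)\coloneqq\delta_n
\quad\text{and}\quad
\ds(v,w)\coloneqq\delta_n+S(v,n+1)+S(w,n+1).
\]
Both functions vanish on the diagonal, and $\ds$ may take the value $\infty$.
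\end{definition}

In case (R), $n$ is the length of the longest common prefix, and these are the metrics of \cite{GKMSS,KS}. Case (P) is the combinatorial form of the construction in \cite{KLS}. For $r>0$ we put
\[
\psi_w(r)\coloneqq\limsup_{v\to w}\frac{\ds(v,w)}{\dd(v,w)^r},
\qquad
\psi(r)\coloneqq\sup_{w\in X}\psi_w(r),
\qquad
\Psi(r)\coloneqq\lim_{n\to\infty}\,\sup_{|v\vee w|\geq n}\frac{\ds(v,w)}{\dd(v,w)^r}.
\]
Clearly $\psi(r)\leq\Psi(r)$. In the terminology of \cite{GKMSS}, $\ds$ is \emph{sequentially $r$-H\"older regular} to $\dd$ if $0<\psi(r)<\infty$.

A positive measurable function $\ell$ is \emph{slowly varying} if $\ell(yn)/\ell(n)\to1$ as $n\to\infty$, for every $y>0$. We use two standard facts \cite[Theorems 1.2.1 and 1.5.3]{BGT}. The convergence is uniform for $y$ in compact subsets of $(0,\infty)$. If $f(n)=n^\gamma\ell(n)$ with $\gamma>0$, then $\max_{1\leq m\leq n}f(m)\sim f(n)$.

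\section{Main results}\label{sec:main}

For $\alpha\geq1$ and $t>1-1/\alpha$ we write throughout
\[
r\coloneqq1-\frac{\alpha-1}{\alpha t},
\qquad
\beta\coloneqq tr=t-1+\frac1\alpha>0,
\qquad
c_{\alpha,t}\coloneqq\max_{0<s<1}s^\beta\int_s^1\xi^{-t}\,\mathrm d\xi .
\]
Differentiation gives $c_{\alpha,t}=\alpha(\alpha\beta)^{\beta/(1-t)}$ for $t\neq1$, and $c_{\alpha,1}=\alpha/\mathrm e$. The weights are always of the form $\delta_n=\ell(n)n^{-t}$ for $n\geq1$, with $\ell$ slowly varying, and we set
\begin{equation}\label{eq:Lambda}
\Lambda\coloneqq\limsup_{n\to\infty}\frac{n\,\delta_n^{1-r}}{\pi(n)}=\limsup_{n\to\infty}\frac{n^{1/\alpha}\ell(n)^{1-r}}{\pi(n)}\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a minimal aperiodic subshift, let $\alpha>1$ and let $t>1-1/\alpha$. In both cases \textup{(R)} and \textup{(P)} the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
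\item We have $\psi_w(r)\geq c_{\alpha,t}\Lambda$ for all $w$ in a dense $G_\delta$ subset of $X$.
\item If $K<\infty$, then $\Psi(r)\leq Kc_{\alpha,t}\Lambda$.
\end{enumerate}
If $\delta_n=n^{-t}$, then $\Lambda=Q_\alpha^{1/\alpha}$, so that for $K<\infty$
\[
c_{\alpha,t}\,Q_\alpha^{1/\alpha}\leq\psi(r)\leq\Psi(r)\leq Kc_{\alpha,t}\,Q_\alpha^{1/\alpha}.
\]
\end{theorem}

These are equalities when $K=1$, and so always in case (P). We do not claim that the factor $K$ is best possible when $K\geq2$.

\begin{corollary}\label{cor:class}
Let $X$ be a minimal aperiodic subshift with $K<\infty$. Let $\alpha\geq1$, $t>1-1/\alpha$ and $\delta_n=n^{-t}$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item There is a constant $C$ with $\ds\leq C\dd^{\,r}$ on $X\times X$.
\item $\psi_w(r)<\infty$ for every $w\in X$.
\item $Q_\alpha<\infty$.
\end{enumerate}
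Further, $\psi(r)>0$ if and only if $Q_\alpha>0$. Hence $\ds$ is sequentially $r$-H\"older regular to $\dd$ if and only if $X$ is $\alpha$-finite.
\end{corollary}

In case (R) this covers, for example, the natural codings of minimal interval exchanges and the Grigorchuk subshifts of \cite{DKMSS}. For $\alpha=1$, case (P) is due to \cite{KLS}, while case (R) extends the Lipschitz criterion of \cite{KS}, for these weights, to all minimal aperiodic subshifts of linear complexity.

\begin{theorem}\label{thm:sturm}
Let $\alpha>1$ and $t>1-1/\alpha$. For the Sturmian subshift of slope $\theta$ we have
\begin{equation}\label{eq:sturm}
\psi(r)=\Psi(r)=c_{\alpha,t}\limsup_{k\to\infty}\frac{q_{k+1}^{1/\alpha}\,\ell(q_{k+1})^{1-r}}{q_k}.
\end{equation}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item If $\delta_n=n^{-t}$, then $\psi(r)=c_{\alpha,t}A_\alpha(\theta)^{1/\alpha}$. For each $\lambda\in(0,\infty)$ the set of slopes with $\psi(r)=\lambda$ has Hausdorff dimension $2/(\alpha+1)$.
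\item In general, the set of slopes with $0<\psi(r)<\infty$ equals $\Theta_\alpha$ if and only if $0<\inf_n\ell(n)\leq\sup_n\ell(n)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $t>1$ the results of \cite{GKMSS} are stated with the exponent $1/\alpha$, which is smaller than $r$. By Theorem~\ref{thm:sturm}, if $\theta\in\Theta_\alpha$ and $\delta_n=n^{-t}$, then $\psi(r')=0$ for all $r'<r$. Thus, for $t>1$, the exponent in \cite[Theorem 3.2(2)(b) and Corollary 3.3]{GKMSS} has to be replaced by $r$. This agrees with the estimates along particular sequences in \cite[Proposition 4.7]{GKMSS}.
\end{remark}

\begin{theorem}\label{thm:sadic}
Let $X$ be an Arnoux--Rauzy, Brun or Jacobi--Perron subshift on $d$ letters.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item The complexity of $X$ is linear. For all $n\geq1$ we have $p(n)\leq dn$ in the Brun case and $p(n)\leq2d^2n$ in the Jacobi--Perron case.
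\item The subshift $X$ is minimal and aperiodic, and $A_\alpha(\zeta)\leq Q_\alpha\leq9d^2A_\alpha(\zeta)$ for all $\alpha\geq1$.
\end{enumerate}
Hence, for $\alpha\geq1$, $t>1-1/\alpha$ and $\delta_n=n^{-t}$, the constant $\psi(r)$ is finite (respectively, positive) if and only if $A_\alpha(\zeta)$ is.
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $\alpha\geq1$ and let $g\colon\N\to(0,\infty)$ tend to infinity. There is a minimal, aperiodic, $\alpha$-finite subshift with $p(n)\leq ng(n)$ for all large $n$ and with the following property. In case \textup{(R)}, for every $t>1-1/\alpha$ and $\delta_n=n^{-t}$, we have $\psi_w(r)=\infty$ on a dense $G_\delta$ set.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Aperiodic order}

We recall two facts on periods, see \cite{Lot}. The theorem of Fine and Wilf says that a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$. Also, a word which is not a proper power differs from all its non-trivial cyclic shifts. We use these facts in the following forms.
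\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} Let $z$ have least period $q$. If a word with prefix $z$ has a period $q'\leq|z|/2$, then $q$ divides $q'$ and that word has period $q$.
\item\label{F2} In a word of least period $q$, any two occurrences of a factor of length at least $q$ are a multiple of $q$ apart.
\end{enumerate}

\begin{lemma}\label{lem:piQ}
The function $\pi$ is non-decreasing and unbounded, and $\pi(n)\leq n$. For $\alpha>1$ we have $\limsup_n n/\pi(n)^\alpha=Q_\alpha$. Moreover, $Q_1\leq\limsup_n n/\pi(n)\leq Q_1+1$.
\end{lemma}

\begin{proof}
Periods pass to factors, and the length of a word is one of its periods. If $\pi$ were bounded, compactness would give a periodic point. If $q=\pi(n)$, then $n<(Q(q)+1)q$, so $n/\pi(n)^\alpha\leq(Q(q)+1)q^{1-\alpha}$. Conversely, given $q$, the integer $n=qQ(q)$ satisfies $\pi(n)\leq q$, so $n/\pi(n)^\alpha\geq Q(q)q^{1-\alpha}$.
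\end{proof}

\begin{lemma}\label{lem:auto}
Let $\tau$ be a substitution which extends to an automorphism of the free group on the alphabet. For every letter $i$ and every word $z$, the least period of $\tau(izi)$ is at least $|\tau(i)|$.
\end{lemma}

\begin{proof}
Let $q$ be the least period and suppose that $q<|\tau(i)|$. By \ref{F2}, $q$ divides $|\tau(iz)|$, so $\tau(iz)=y^k$ with $|y|=q$ and $k\geq1$. Hence $iz=\gamma^k$ in the free group, where $\gamma=\tau^{-1}(y)$. Write $\gamma$ in reduced form as $bcb^{-1}$ with $c$ cyclically reduced. Then $bc^kb^{-1}$ is the reduced form of $iz$. As $iz$ contains no inverse letters, $b$ is empty and $\gamma$ is a non-empty prefix of $iz$. Thus $q=|\tau(\gamma)|\geq|\tau(i)|$, a contradiction.
\end{proof}

\subsection{Spectral metrics}

The first two lemmas lead to lower bounds, and the remaining two statements to upper bounds. All four hold in both cases (R) and (P).

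\begin{lemma}\label{lem:run}
Let $x\in X$ and suppose that $x|_N$ has period $q$. Then any $q$ consecutive integers in $[0,N)$ include an element of $B(x)$.
\end{lemma}

\begin{proof}
Case (R). Since $x$ is not periodic, there is a largest $N'\geq N$ such that $x|_{N'}$ has period $q$. Let $0\leq k<N'$ with $k\equiv N'\pmod q$. Then $x|_k$ is a suffix of $x|_{N'}$, so it can be followed by $x_{N'+1}$. It can also be followed by $x_{k+1}=x_{N'+1-q}$, which is a different letter. Hence $k\in B(x)$.

Case (P). We have $0,1\in B(x)$. If $k\in B(x)$ and $k+q\leq N$, then $x|_k$ occurs again at distance $q$. So the next element of $B(x)$ is at most $k+q$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $\lambda\in(0,\infty]$. Suppose that for every non-empty open $U\subseteq X$, every $\lambda'<\lambda$ and every $m_0$ there are $x\in U$ and $m\in B(x)$ with $m\geq m_0$ and $S(x,m)>\lambda'\delta_m^r$. Then $\psi_w(r)\geq\lambda$ on a dense $G_\delta$ set.
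\end{lemma}

\begin{proof}
For fixed $\lambda'$ and $m_0$, the set of $x$ which admit such an $m$ is dense. It is open, because the strict inequality is witnessed by a finite prefix of $x$. Intersect these sets over all rational $\lambda'<\lambda$ and all $m_0$. By Baire's theorem we obtain a dense $G_\delta$ set.

It remains to see that for $w\in X$ and $m\in B(w)$ there is $v\neq w$ with $|v\vee w|=m$, since then $\ds(v,w)\geq S(w,m)$ and $\dd(v,w)=\delta_m$. In case (R) this is the definition of a right special word. In case (P), the word $w|_m$ has at least two complete first returns in $\LL$, as otherwise $w$ would be periodic. Take $v$ beginning with one that is not a prefix of $w$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\alpha\geq1$ and $t>1-1/\alpha$. If $K$ and $\Lambda$ are finite, then there is a constant $C$ such that $S(x,m)\leq C\delta_m^r$ for all $x\in X$ and $m\geq0$.
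\end{lemma}

\begin{proof}
Let $m\geq1$, and let $k<k'$ be elements of $B(x)\cap[m,2m)$. In case (R), the suffixes of length $m$ of $x|_k$ and $x|_{k'}$ are right special. If they coincide, then $x_{(k-m,k']}$ has period $k'-k$, and so $k'-k\geq\pi(m)$. In case (P), $x|_k$ is a suffix of $x|_{k'}$, and again $k'-k\geq\pi(m)$. In both cases
\[
\#\bigl(B(x)\cap[m,2m)\bigr)\leq C_1\,m/\pi(m),
\]
with $C_1$ independent of $x$ and $m$. By \eqref{eq:Lambda}, these elements contribute at most $C_2\delta_m^r$ to $S(x,m)$. Hence $S(x,m)\leq C_2\sum_{j\geq0}\delta_{2^jm}^r$. Since $\delta_{2m}^r/\delta_m^r\to2^{-\beta}<1$, the claim follows for all large $m$, and then for all $m$ after increasing the constant.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $K<\infty$, let $v\neq w$ belong to $X$ and put $n=|v\vee w|$. Let $M\geq2$ and $1\leq e\leq n/3$ be integers. In case \textup{(R)} assume that $p_{\mathrm R}(m)\leq K$ for all $m\geq n-e$. Then one can remove at most $KMn/e$ elements from each of the sets
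\[
B(v)\cap(n,Mn]\quad\text{and}\quad B(w)\cap(n,Mn]
\]
so that one of them becomes empty and the other, if non-empty, has the following property. It lies in at most $K$ residue classes modulo some integer $q$, and its largest element $L$ satisfies $\pi(L-e)\leq q$.
\end{proposition}

\begin{proof}
Let $x\in\{v,w\}$. We declare certain elements of $B(x)\cap(n,Mn]$ to be \emph{regular} and remove the others.

Case (R). Call $k$ regular if $x_{(e,k]}$ has a period which is at most $e$. Cover the integers in $(n,Mn]$ by at most $Mn/e$ intervals $[m,m+e)$ with $m>n$. Let $k<k'$ be elements of $B(x)\cap(n,Mn]$ in one such interval, and suppose that $x|_k$ and $x|_{k'}$ have the same suffix of length $m$. Then $x_{(k-m,k']}$ has period $k'-k<e$. As $k-m<e$, both $k$ and $k'$ are regular. There are at most $K$ right special words of length $m$, so each interval contains at most $K$ elements which are not regular.

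Let $q$ be the least period of $z=v_{(e,n]}=w_{(e,n]}$, and note that $|z|\geq2e$. If $k$ is regular for $x$, then by \ref{F1} we have $q\leq e$ and $x_{(e,k]}$ has period $q$. In particular $x_{n+1}=x_{n+1-q}$. Since $v|_n=w|_n$ and $v_{n+1}\neq w_{n+1}$, at most one of $v$ and $w$ has regular elements.

Suppose that $x$ does, and let $L$ be the largest one. Then $x_{(e,L]}$ has least period $q$, so $\pi(L-e)\leq q$. For regular $k$, the suffix of $x|_k$ of length $n-e$ is right special and lies within $x_{(e,L]}$. By \ref{F2} it determines $k$ modulo $q$. Thus at most $K$ residue classes occur.

Case (P). Call $k$ regular if its distance to the preceding element of $B(x)$ is at most $e$. Since $n\in B(x)$, at most $Mn/e$ elements are not regular. Let $q$ be the least period of $z=v|_n=w|_n$. If $k$ is regular, then $x|_k$ has a period which is at most $e$, and so it has period $q$ by \ref{F1}.

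Let $m<m'$ be consecutive elements of $B(x)\cap[n,k]$. Then $m'-m$ is a period of $z$, so $m+q\leq m'\leq k$. Therefore $x|_m$ occurs again at distance $q$, and $m'=m+q$. We conclude that
\[
B(x)\cap[n,k]=\{n,n+q,n+2q,\dots,k\}.
\]
In particular, the extension of $z$ of length $n+q$ with period $q$ is a privileged prefix of $x$. By the definition of $n$, this holds for at most one of $v$ and $w$. The regular elements lie in one residue class modulo $q$, and the largest of them, $L$, satisfies $\pi(L-e)\leq\pi(L)\leq q$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:class}}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
We may assume that $\Lambda>0$. Let $N\to\infty$ along a sequence which realises the limit superior in \eqref{eq:Lambda}, and write $q=\pi(N)$. Since $r<1$, we have $\delta_N^{1-r}\to0$, and hence
\begin{equation}\label{eq:mesh}
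q/N\to0.
\end{equation}
Let $U\subseteq X$ be open and non-empty. By minimality there is $R$ such that every orbit enters $U$ within $R$ steps. Applying this to a point whose prefix of length $N$ has period $q$, we find $x\in U$ such that $x|_{N-R}$ has period $q$.

Let $s\in(0,1)$ attain the maximum defining $c_{\alpha,t}$, and let $m$ be the least element of $B(x)$ with $m\geq sN$. By Lemma~\ref{lem:run} and \eqref{eq:mesh}, $m/N\to s$, so $\delta_m^r\sim s^{-\beta}\delta_N^r$. By the same lemma, $B(x)$ meets $[m+(j-1)q,m+jq)$ whenever $j\geq1$ and $m+jq\leq N-R$. Therefore
\[
S(x,m)\geq\sum_{\substack{j\geq1\\ m+jq\leq N-R}}\delta_{m+jq}=(1+o(1))\,\frac{N\delta_N}{q}\int_s^1\xi^{-t}\,\mathrm d\xi .
\]
Here we used that $\delta_k\sim(k/N)^{-t}\delta_N$ uniformly for $sN\leq k\leq N$, which turns the sum into a Riemann sum of mesh $q/N$. It follows that
\[
\frac{S(x,m)}{\delta_m^r}\geq(1+o(1))\,c_{\alpha,t}\,\frac{N\delta_N^{1-r}}{\pi(N)},
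\]
and the right-hand side tends to $c_{\alpha,t}\Lambda$. Now apply Lemma~\ref{lem:baire}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
We may assume that $\Lambda<\infty$. Fix $\Lambda'>\Lambda$, $\varepsilon\in(0,1/3)$ and an integer $M\geq2$. Let $n=|v\vee w|$ be large, and apply Proposition~\ref{prop:structure} with $e=\lfloor\varepsilon n\rfloor$. All error terms below are uniform in $v$ and $w$.

The removed elements contribute $O(\delta_n)$ to $\ds(v,w)$, and this is $o(\delta_n^r)$ because $r<1$. By Lemma~\ref{lem:tail}, the elements larger than $Mn$ contribute at most $2C\delta_{Mn}^r$. Since $\delta$ is non-increasing, the integers of one residue class modulo $q$ in $(n,L]$ contribute at most $\delta_n+q^{-1}\sum_{k=n}^L\delta_k$. Hence
\begin{equation}\label{eq:upper}
\frac{\ds(v,w)}{\delta_n^r}\leq\frac{K}{q\,\delta_n^r}\sum_{k=n}^L\delta_k+2CM^{-\beta}+o(1),
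\end{equation}
where the first term is absent if all elements were removed.

Put $y=L/n\in[1,M]$. By \eqref{eq:Lambda} and the uniform convergence of $\ell(yn)/\ell(n)$, for large $n$ we have
\[
\frac1q\leq\frac1{\pi(L-e)}\leq\frac{\Lambda'}{(L-e)\,\delta_{L-e}^{1-r}}=(1+o(1))\,\frac{\Lambda'(y-\varepsilon)^{-1/\alpha}}{n\,\delta_n^{1-r}}
\]
and
\[
\sum_{k=n}^L\delta_k=n\delta_n\Bigl(\int_1^y\xi^{-t}\,\mathrm d\xi+o(1)\Bigr).
\]
Moreover, $y-\varepsilon\geq(1-\varepsilon)y$ and
\[
y^{-1/\alpha}\int_1^y\xi^{-t}\,\mathrm d\xi=y^{-\beta}\int_{1/y}^1\xi^{-t}\,\mathrm d\xi\leq c_{\alpha,t}.
\]
Inserting these estimates in \eqref{eq:upper} gives
\[
\Psi(r)\leq K\Lambda'(1-\varepsilon)^{-1/\alpha}c_{\alpha,t}+2CM^{-\beta}.
\]
The constant $C$ does not depend on $M$, so we may let $M\to\infty$, $\varepsilon\to0$ and $\Lambda'\to\Lambda$. The last assertion of the theorem follows from Lemma~\ref{lem:piQ}.
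\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
By Lemma~\ref{lem:piQ}, $Q_\alpha$ is finite if and only if $\Lambda$ is. So (3) implies (1) by Lemma~\ref{lem:tail}, and (1) clearly implies (2).

For $\alpha>1$, the remaining assertions follow from Theorem~\ref{thm:main}. Let $\alpha=1$, so that $r=1$. The proof of Theorem~\ref{thm:main}~(1) used $\alpha>1$ only to obtain \eqref{eq:mesh}, and \eqref{eq:mesh} also holds if $\alpha=1$ and $\Lambda=\infty$. Hence (2) implies (3). Finally, $\psi(1)\geq1$ and $Q_1\geq1$ always hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sturm}}

We use the following classical properties of the Sturmian subshift of slope $\theta$, see \cite{MH} and also \cite[Sections 2.2 and 4.1]{GKMSS}. We have $p(n)=n+1$, so $K=1$. For $k\geq2$, the language contains the $a_{k+1}$-th power of a word of length $q_k$. If $q_k\leq q<q_{k+1}$, then every word of length $q_{k+1}+q_k+q-1$ in $\LL$ contains all words of length $q$ in $\LL$.

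\begin{proof}[Proof of \eqref{eq:sturm}]
Put $f(n)=n^{1/\alpha}\ell(n)^{1-r}$ and note that $f(n)=o(n)$. By Theorem~\ref{thm:main} it suffices to show that $\Lambda=\limsup_nf(n)/\pi(n)$ equals $\Lambda^*\coloneqq\limsup_kf(q_{k+1})/q_k$.

Suppose that $\Lambda^*>0$. Along a sequence realising $\Lambda^*$ we have $q_k=o(q_{k+1})$. The integer $n=a_{k+1}q_k$ then satisfies $n\sim q_{k+1}$ and $\pi(n)\leq q_k$. Thus $\Lambda\geq\Lambda^*$.

Suppose that $\Lambda>0$. Along a sequence realising $\Lambda$ we have $\pi(n)=o(n)$. Choose $k$ with $q_k\leq\pi(n)<q_{k+1}$. A word of period $q$ has at most $q$ factors of length $q$, whereas $p(q)=q+1$. Hence $n<q_{k+1}+2\pi(n)$, and so $n\leq(1+o(1))q_{k+1}$. It follows that $f(n)/\pi(n)\leq(1+o(1))f(q_{k+1})/q_k$. Thus $\Lambda\leq\Lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturm}~(1)]
The formula is the case $\ell=1$ of \eqref{eq:sturm}. Each of the level sets has the form $\{\theta\colon A_\alpha(\theta)=1/b\}$ with $b\in(0,\infty)$. It is contained in $\Theta_\alpha$, which has dimension $2/(\alpha+1)$ by \cite[Theorem 3.7]{GKMSS}.

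For the lower bound we use, as \cite{GKMSS} does, Bugeaud's theorem on exact approximation \cite{Bug}. For $\Phi(q)=bq^{-\alpha-1}$ it says that the following set has dimension $2/(\alpha+1)$: the set of $\theta$ for which $|\theta-p/q|<\Phi(q)$ has infinitely many rational solutions, while $|\theta-p/q|<\eta\Phi(q)$ has only finitely many for each $\eta<1$. By Legendre's theorem all but finitely many of these solutions are convergents. So every such $\theta$ satisfies $\liminf_kq_k^{\alpha+1}|\theta-p_k/q_k|=b$. Since
\[
q_kq_{k+1}<|\theta-p_k/q_k|^{-1}<q_k(q_{k+1}+q_k),
\]
this gives $A_\alpha(\theta)=1/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturm}~(2)]
If $\ell$ is bounded away from $0$ and $\infty$, the claim follows from \eqref{eq:sturm}. Otherwise there are integers $N_j\to\infty$ along which $\ell(N_j)$ tends to $0$ or to $\infty$.

We construct $\theta$ inductively, passing to a subsequence of $(N_j)$ as we go. An entry equal to $1$ at most doubles the denominator. So, given finitely many entries and a sufficiently large $N_j$, we can append entries equal to $1$ until we reach an index $k_j$ with $N_j^{1/\alpha}/2<q_{k_j}\leq N_j^{1/\alpha}$. We then set $a_{k_j+1}=\lceil N_j/q_{k_j}\rceil$, so that $N_j\leq q_{k_j+1}\leq3N_j$.

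For all other indices $k$ we have $q_{k+1}\leq2q_k$. Hence $1\leq A_\alpha(\theta)\leq3\cdot2^\alpha$, and $\theta\in\Theta_\alpha$. The quotient in \eqref{eq:sturm} is comparable to $\ell(N_j)^{1-r}$ for $k=k_j$, and tends to $0$ along the other indices. Therefore $\psi(r)\in\{0,\infty\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sadic}}

The final assertion follows from parts (1) and (2) and Corollary~\ref{cor:class}. In the Arnoux--Rauzy case $u$ is a standard episturmian word, which has at most one right special factor of each length \cite{AR,DJP}. So part (1) is known in that case.

\begin{proof}[Proof of Theorem~\ref{thm:sadic}~(1), Brun case]
We have $\tau_{n+1}(j)=\tau_n(j)$ for $j\neq i_{n+1}$, and
\begin{equation}\label{eq:brun}
\tau_{n+1}(i_{n+1})=V_{n+1}=V_n^{a_n}\tau_n(i_{n+1}).
\end{equation}
This has two consequences. First, $\tau_n(j)$ is always a suffix of $\tau_{n+1}(j)$. So the set $\mathcal S$ of all non-empty suffixes of the words $V_n$ contains at most $d$ words of each length. Second, $\tau_n(j)$ is either a single letter or one of $V_0,\dots,V_n$, all of which are prefixes of $V_n$. So the word $V_{n+1}^-$, obtained from $V_{n+1}$ by deleting its last letter, has period $h_n$.

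We claim that
\begin{equation}\label{eq:SP}
\text{every non-empty factor of $u$ equals $yy'$ with $y\in\mathcal S$ and $y'$ a possibly empty prefix of $u$.}
\end{equation}
This is clear for the letter $V_0$. Any other non-empty factor $z$ occurs in some $V_{n+1}$ but not in $V_n$. If $z$ is a suffix of $V_{n+1}$, we are done. Otherwise $z$ occurs in $V_{n+1}^-$. By periodicity, its first occurrence starts within the prefix $V_n$, and it does not end there. Thus $z=yy'$, where $y$ is a non-empty suffix of $V_n$ and $y'$ starts at position $h_n+1$ of $V_{n+1}^-$. By periodicity again, $y'$ is a prefix of $u$. This proves \eqref{eq:SP}.

For a factor of length $N$ there are $N$ choices of $|y|$ and then at most $d$ choices of $y$, after which $y'$ is determined. Hence $p(N)\leq dN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sadic}~(1), Jacobi--Perron case]
For $1\leq j<d$, let $V_{-j}$ be the letter $j$ and put $h_{-j}=1$. Then $\tau_n(j)=V_{n-j}$, and for $n\geq0$
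\begin{equation}\label{eq:JP}
V_{n+1}=V_n^{a_{n,0}}V_{n-1}^{a_{n,1}}\cdots V_{n-d+2}^{a_{n,d-2}}V_{n-d+1}.
\end{equation}
As $V_{n-d+1}$ is a suffix of $V_{n+1}$, the words $V_n$ again have at most $d$ different suffixes of each length.

Let $z$ be a factor of $u$ of length $N\geq2$, and let $n\geq0$ be minimal such that $z$ occurs in $V_{n+1}$. An occurrence of $z$ then crosses a boundary between two of the blocks $V_k$ in \eqref{eq:JP}. If $h_{n-d+1}\geq N$, all these blocks are prefixes of $u$ of length at least $N$. Then $z$ is a non-empty suffix of some $V_k$ followed by a prefix of $u$. Altogether there are at most $dN$ such words.

Otherwise $h_{n-d+1}<N\leq h_{n+1}$, which holds for at most $d$ values of $n$. For each of them, either $z$ crosses one of at most $d-1$ junctions between different powers in \eqref{eq:JP}, or it crosses a block boundary inside one of the first $d-1$ powers. Each junction accounts for at most $N$ words. So does each power, since there $z$ is determined by the distance from its start to the first boundary it crosses. Hence $p(N)\leq dN+2d(d-1)N\leq2d^2N$.
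\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sadic}~(2)]
Write $u=\tau_n(u^{(n)})$, where $u^{(n)}$ is the word of the same kind defined by $(\zeta_k)_{k\geq n}$. It begins with $i_n$. Each letter $i_n$ of $u^{(n)}$ gives an occurrence of $V_n$ in $u$, whose starting position we call an \emph{anchor}. Let $G_n$ be the supremum of the distances from an anchor to the next one, and put $D_n=\max_{0\leq k<n}a_kh_k$. We first show that
\begin{equation}\label{eq:G}
G_n\leq3d^2D_n\qquad\text{for }n\geq d.
\end{equation}

\emph{Arnoux--Rauzy case.} For all letters $j,k,l$ with $k\neq l$ we have $|\tau_n(j)|\leq|\tau_n(k)|+|\tau_n(l)|$. Indeed, this holds for $n=0$, and in passing from $n$ to $n+1$ the left side grows by at most $a_nh_n$ and the right side by at least $a_nh_n$. Taking $k=i_n$ and $l=i_{n-1}$, and using $\tau_n(i_{n-1})=V_{n-1}$, we get $|\tau_n(j)|\leq2h_n$. In particular $h_{n+1}\leq(a_n+2)h_n$. Of any two adjacent letters of $u^{(n)}$, at least one is $i_n$. Hence $G_n\leq3h_n\leq9D_n$.

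\emph{Brun case.} Let $b_m$ be the length of the longest suffix of $V_m$ which does not contain $i_0$, so that $b_0=0$. Consider \eqref{eq:brun}. If $\tau_m(i_{m+1})=V_k$ for some $k\leq m$, then $b_{m+1}=b_k$. Otherwise $i_{m+1}\notin\{i_0,\dots,i_m\}$ and $b_{m+1}=b_m+1$. The latter happens at most $d-1$ times, so $b_m\leq d-1$ for all $m$. By \eqref{eq:SP}, a factor of $u$ which does not contain $i_0$ has length at most $d-1$. The same statement holds for $u^{(n)}$ and $i_n$. Since $|\tau_n(j)|\leq h_n$ for all $j$, and hence $h_{n+1}\leq(a_n+1)h_n$, we obtain $G_n\leq dh_n\leq2dD_n$.

\emph{Jacobi--Perron case.} For $m\geq n$, the word $V_m=\tau_n(\zeta_n\cdots\zeta_{m-1}(0))$ carries anchors and begins with one. Let $g_m$ be the greatest length of the pieces into which the anchors cut $V_m$. By \eqref{eq:JP}, $g_n=h_n\leq dD_n$. In the expression \eqref{eq:JP} for $V_{m+1}$, the blocks $V_k$ with $k\geq n$ come first, and each begins with an anchor. The other blocks have total length at most $(d-1)D_n$. Thus
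\[
g_{m+1}\leq\max_{n\leq k\leq m}g_k+(d-1)D_n.
\]
The word $u=\tau_{n+d-1}(u^{(n+d-1)})$ is a concatenation of the blocks $V_n,\dots,V_{n+d-1}$. Hence $G_n\leq dD_n+(d-1)^2D_n\leq d^2D_n$. This completes the proof of \eqref{eq:G}.

By \eqref{eq:G}, every prefix of $u$ recurs with bounded gaps, so $X$ is minimal. Each $\zeta_n$ is a product of a permutation of the letters and of maps which multiply one generator by another. So $\tau_n$ is an automorphism of the free group. Every factor of $u$ of length $3G_n$ contains a word of the form $\tau_n(i_nzi_n)$. Lemma~\ref{lem:auto} and \eqref{eq:G} now give
\[
\pi(9d^2D_n)\geq h_n\qquad\text{for }n\geq d.
\]
In particular $X$ has no periodic point. If $n\geq d$ and $h_{n-1}\leq q<h_n$, then $qQ(q)<9d^2D_n$, and so
\[
Q(q)q^{1-\alpha}\leq9d^2\max_{0\leq k<n}\frac{a_kh_k}{h_{n-1}^\alpha}.
\]
The $k$-th term in the maximum is at most $a_kh_k^{1-\alpha}$, and for fixed $k$ it tends to $0$ as $n\to\infty$. Therefore $Q_\alpha\leq9d^2A_\alpha(\zeta)$. Finally, $V_n^{a_n}$ is a factor of $u$ in all three cases. So $Q(h_n)\geq a_n$, and $Q_\alpha\geq A_\alpha(\zeta)$.
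\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

We build periodic stretches which can be left at a slowly growing number of places within each period.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{Construction.} The alphabet is $\{0,1,\star,\diamond,\#\}$. Let $\kappa$ be an injection of it into $\{0,1\}^3$, and let $T\in\{0,1\}^{\N}$ be the Thue--Morse word, which contains no cube \cite{Lot}. Put $h_0=1$. Given $h_n$, define
\[
k_n\coloneqq\max\Bigl\{4,\Bigl\lfloor\tfrac1{30}\inf_{N\geq h_n}g(N)^{1/2}\Bigr\rfloor\Bigr\},
\qquad
e_n\coloneqq\bigl\lceil(k_nh_n)^{\alpha-1}\bigr\rceil,
\qquad
W_n\coloneqq\star\,T|_{k_n-1},
\]
and for each letter $a$ set
\[
\zeta_n(a)\coloneqq\#\,\kappa(a)\prod_{j=1}^{k_n}\bigl(W_n^{e_n}\,W_n|_j\,\diamond\bigr).
\]
These five words have a common length $l_n$, and we put $h_{n+1}=l_nh_n$. Note that $k_n\to\infty$. The substitution $\tau_n=\zeta_0\circ\dots\circ\zeta_{n-1}$ maps the letters to distinct words of length $h_n$. Let $u^{(n)}=\lim_m\zeta_n\cdots\zeta_m(\#)$, and let $X$ be the orbit closure of $u=u^{(0)}=\tau_n(u^{(n)})$. Every $\tau_{n+1}(a)$ begins with $\tau_n(\#)$, so $X$ is minimal.

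\emph{Complexity.} Let $h_n\leq N<h_{n+1}$ and put $m=\lceil N/h_n\rceil+1\leq l_n+1$. A factor of $u$ of length $N$ is determined by a factor of $u^{(n)}$ of length $m$ and one of $h_n$ offsets. The latter factor occurs in one of the $25$ words $\zeta_n(ab)$. Each of these is a product of at most $6k_n$ powers of words of length at most $k_n+1$. A single power contains at most $k_n+1$ factors of length $m$, and at most $m$ factors cross a given junction. As $mh_n\leq3N$, we get
\[
p(N)\leq150\,k_n(k_n+1+m)h_n\leq300\,k_n^2mh_n\leq900\,k_n^2N.
\]
For large $n$ this is at most $Ng(N)$.

\emph{Powers.} Consider a factor of $u$ of length $L$ with period $q$. We claim that $L\leq11q^\alpha$. Let $n$ be maximal such that $h_n$ divides $q$, and write $q=mh_n$, so that $l_n$ does not divide $m$. The complete blocks $\tau_n(a)$ inside our factor spell a factor $z$ of $u^{(n)}$ which has period $m$ and satisfies $L\leq(|z|+2)h_n$.

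Suppose first that $m<k_n$. If $|z|\geq2m$, then every letter of $z$ has a copy in $z$ at distance $m$. Two occurrences of $\#$, or two of $\diamond$, are more than $k_n$ apart, so $z$ contains neither letter. Any two occurrences of $\star$ in $z$ are then a multiple of $k_n$ apart, so $z$ does not contain $\star$ either. Thus $z$ is a factor of $T$ or of some $\kappa(a)$. In all cases $|z|\leq3m$, and so $L\leq5q$.

Suppose next that $m\geq k_n$. For each $j$, the occurrences of $W_n|_j\diamond$ in $u^{(n)}$ lie in a single residue class modulo $l_n$. Consecutive letters $\diamond$ are at most $3e_nk_n$ apart, so every factor of $u^{(n)}$ of length $4e_nk_n$ contains one of these words. Since $l_n$ does not divide $m$, it follows that $|z|<m+4e_nk_n$. Hence
\[
L\leq3q+4e_nk_nh_n\leq3q+8(k_nh_n)^\alpha\leq11q^\alpha.
\]
This proves the claim. So $X$ is aperiodic and $Q_\alpha\leq11$. The factors $\tau_n(W_n)^{e_n}$ show that $Q_\alpha\geq1$.

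\emph{The spectral metric.} Put $N=e_nk_nh_n$, and let $x\in X$ begin with $\tau_n(W_n^{e_n+1})$. For $1\leq i\leq e_nk_n$, the prefix of $W_n^{e_n+1}$ of length $i$ is a suffix of $W_n^{e_n}W_n|_j$, where $1\leq j\leq k_n$ and $j\equiv i\pmod{k_n}$. So in $u^{(n)}$ it can be followed by $\diamond$, as well as by the next letter of $W_n^{e_n+1}$. The images of these two letters under $\tau_n$ differ. Therefore $B(x)$ meets $[ih_n,(i+1)h_n)$.

Let $U\subseteq X$ be open and non-empty, and let every orbit enter $U$ within $R$ steps. Take $n$ so large that $h_n\geq R$, and choose $R'\leq R$ with $x'=\sigma^{R'}x\in U$. Suffixes of right special words are right special, so $k-R'\in B(x')$ whenever $k\in B(x)$ and $k\geq R'$. The indices $i$ with $e_nk_n/2\leq i<e_nk_n$ thus give at least $e_nk_n/4$ elements of $B(x')$ in $[N/4,N]$. If $m$ is the smallest of them, then
\[
\frac{S(x',m)}{\delta_m^r}\geq\frac{e_nk_n}{4}\,N^{-t}\Bigl(\frac N4\Bigr)^{\beta}=4^{-1-\beta}\,\frac{e_nk_n}{N^{1-1/\alpha}}\geq4^{-1-\beta}k_n,
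\]
because $N^{1-1/\alpha}=e_n^{1-1/\alpha}(k_nh_n)^{(\alpha-1)/\alpha}\leq e_n$. Since $k_n\to\infty$, Lemma~\ref{lem:baire} applies with $\lambda=\infty$.
\end{proof}

\end{document}
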